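\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Capacity and MAC-BC Duality of Dense Multi-Hop Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Gaussian multiple access (MAC) and broadcast channels (BC) in which signals cross $M$ hops through layers of relays, with arbitrary channel matrices and a sum power constraint on each hop. Jafar and Gomadam showed that the two networks have the same rate region if the relays amplify and forward (AF). We remove the restriction on the relays for dense networks, in which the end-to-end SNR is of order one but the SNR between any single relay and either end is at most $\eps$. Our main result is that arbitrary relay operations, of any block length, can then be simulated by linear relays with the same powers and a small amount of side information. It follows that linear relaying achieves the Shannon capacity regions of both the MAC and the dual BC to within $O(\eps^\gamma)$, where $\gamma>0$ depends only on $M$. Thus MAC-BC duality holds in the dense limit for the capacity regions themselves, for any fixed number of hops, users and antennas. For single antenna point to point networks with at most three hops, or with any number of rank one hops, we find the limiting capacity in closed form and show that bursty AF attains it. We also find the minimum energy per nat of these networks, including its leading constant. With $N$ relays per layer it scales as $N^{-1+1/M}$.
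\end{abstract}

\section{Introduction}

A Gaussian MIMO broadcast channel has the same capacity region as the multiple access channel obtained by reversing its links and imposing a sum power constraint \cite{VJG,VT,WSS}. Jafar and Gomadam \cite{JG} asked how much of this reciprocity survives over several hops. They showed that it survives intact if all relays amplify and forward, provided that each hop keeps its transmit power when the direction of communication is reversed. Their result has since been extended to multiple antenna terminals \cite{GJ,RK}, and a similar duality holds for relays that compress \cite{LLPY}.

Each of these results compares two \emph{achievable} regions for a prescribed relay operation. Whether the capacity regions are dual is a different question, raised explicitly in \cite{LLPY}. Approximations based on the cut-set bound \cite{ADT} give reciprocity only up to a gap that grows with the size of the network \cite{KRV}. An accurate description of capacity for all networks is also out of reach. Even with bounded gains and bounded depth, no algorithm can estimate the capacity of all $N$ node Gaussian networks with error $o(\log N)$ \cite{Wyd}.

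It is therefore natural to ask where AF is optimal. It is known to approach capacity in regimes where it meets the cut-set bound, such as certain large two hop networks \cite{GV} and multi-hop networks at high SNR \cite{MGM}. However, AF is most useful in the power limited regime, where many relays that are too weak to decode add their signals coherently. For two hops this improves the power efficiency by a factor of order $\sqrt N$ \cite{DH,OP}, and beamforming in several stages has been studied in \cite{HL}. The work closest to ours is that of Niesen and Diggavi \cite{ND}. They show that bursty AF \cite{Schein} is within $1.8$ bits and a factor of $14$ of the capacity of the symmetric two hop network. For layered networks with more hops, the best AF gains have been studied in \cite{LC,AJC}. We are not aware of a published exact capacity result for this power limited regime, for one user or for several.

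This paper has two objectives. The first is to determine the capacity of dense networks with any number of hops. We show that every code, however nonlinear, can be linearized at a vanishing cost in rate (Theorem~\ref{thm:lin}). The main difficulty appears with three or more hops. A relay function need not be continuous, so a small error in describing one layer may change the output of the next layer completely. An approximation for one layer therefore cannot simply be iterated. We overcome this by letting a genie observe the error at a random sample of the relays. The sample is large enough to predict the next layer and small enough to reveal almost nothing about the messages.

The second objective is to settle the duality question for these networks. We show that the capacity regions of the MAC and of the dual BC are both within a vanishing gap of one region, which depends on the powers only through their product (Theorems~\ref{thm:mac} and~\ref{thm:dual}).

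Several ingredients come from earlier work. The use of a few relays to predict the others is present in the cuts of \cite{ND}. Simplifying a high dimensional distribution by revealing a very noisy observation is the idea behind stochastic localization \cite{Eldan,EAM}. Our treatment of weakly dependent MAC inputs is a form of wringing \cite{Ahl}.

\section{Single User Multi-Hop Relay Channel}

We begin with one source and one destination, where the answer is often explicit.

\subsection{Channel Model}\label{sec:model}

The network has layers $0,\dots,M$ with $M\ge2$. Layer $0$ is the source, layer $M$ is the destination, and layer $m$ contains $N_m$ nodes, with $N_0=N_M=1$. Each node has $d$ antennas. Nodes with fewer antennas are represented by zero gains. Over a block of $n$ channel uses, node $i$ of layer $m-1$ sends $x_{m-1,i}\in\mathbb R^{dn}$, and node $j$ of layer $m$ receives
\[
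y_{m,j}=\sum_i H_{m,ji}\,x_{m-1,i}+z_{m,j},\qquad\text{subject to}\qquad \sum_i\E|x_{m-1,i}|^2\le nP_m .
\]
The noises are independent standard Gaussian vectors. Each $H_{m,ji}$ is a known real $d\times d$ matrix, applied at every channel use. We assume $\|H_{m,ji}\|\le1$. This loses no generality, since a common factor can be moved into $P_m$.

A relay may send \emph{any} measurable function of its entire received block. In a layered network such functions can be implemented causally with a delay of one block per layer. Capacity is defined by vanishing average error probability, and rates are in nats. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms, and $\avg_j$ for the average over the nodes of a layer.

In the \emph{reciprocal} network the signals travel from layer $M$ to layer $0$. The hop between layers $m$ and $m-1$ has the transposed gains and keeps the power $P_m$, as in \cite{JG}. Define
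\[
s_m=P_1\cdots P_m\,N_1\cdots N_{m-1},\qquad
\tilde s_m=P_{m+1}\cdots P_M\,N_{m+1}\cdots N_{M-1},\qquad \rho=s_M .
\]
To first order, $s_m$ is the SNR at one relay of layer $m$ if all gains equal one and the earlier layers amplify coherently. Likewise $\tilde s_m$ is its SNR in the reciprocal network, and $\rho$ is the end-to-end SNR in either direction. For $1\le m\le M-1$ we have $N_ms_m\tilde s_m=\rho$. We call the network \emph{$\eps$-dense} if
\begin{equation}\label{eq:dense}
s_m\le\eps\quad\text{and}\quad\tilde s_m\le\eps,\qquad 1\le m\le M-1 .
\end{equation}

For example, suppose that every relay layer has $N$ nodes. Then (\ref{eq:dense}) holds whenever $NP_m\ge\max\{1,\rho/\eps\}$ for all $m$. Equal powers $P_m=\rho^{1/M}N^{-1+1/M}$ give $\eps=O(N^{-1/M})$.

Throughout, $O(\cdot)$ hides factors that depend only on $M$, $d$ and $\rho$, and $\eps$ is below a threshold that depends only on these quantities. The exponent $\gamma>0$ depends only on $M$. All bounds are uniform in the layer sizes, the channel matrices and the block length.

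It is convenient to normalize the signals. Put $X=x_0/\sqrt{P_1}$ and $U_{m,j}=\sqrt{N_m/P_{m+1}}\,x_{m,j}$. The power constraints become $\E|X|^2\le n$ and $\avg_j\E|U_{m,j}|^2\le n$, and the channel becomes
\begin{equation}\label{eq:norm}
y_{m,j}=\sqrt{s_m}\,V_{m,j}+z_{m,j},\qquad V_{1,j}=H_{1,j}X,\qquad
V_{m+1,l}=\frac1{\sqrt{s_m}}\avg_jH_{m+1,lj}U_{m,j}.
\end{equation}
Here we omit the index of the single node in layer $0$ or $M$. For a family $D=(D_{m,j})$ of $dn\times dn$ relay matrices, define
\begin{equation}\label{eq:A}
A_{1,j}=H_{1,j},\qquad A_{m+1,l}=\avg_jH_{m+1,lj}D_{m,j}A_{m,j},\qquad A(D)=A_M .
\end{equation}
If the relays send $U_{m,j}=D_{m,j}y_{m,j}$, the destination receives $\sqrt\rho\,A(D)X$ plus noise.

\subsection{Capacity and Optimal Relay Operation}

Let $d=1$. The best gain of scalar AF is
\[
\sigma=\max\{|A(D)|:\ n=1,\ \avg_jD_{m,j}^2\le1\text{ for all }m\}\ \le\ 1 .
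\]
If all channel gains equal one, then $\sigma=1$. For three hops, $\sigma$ is the largest singular value of the matrix with entries $H_{3,j}H_{2,ji}H_{1,i}/\sqrt{N_1N_2}$. Define
\[
\Phi_M(x)=\max_{0<\lambda\le1}\frac\lambda2\log\Big(1+\frac x{\lambda^M}\Big),\qquad
\kappa_M=\max_{y>0}\frac{\log(1+y^M)}{2y}.
\]
Let $x_M>1$ be the positive solution of $\log(1+x)=Mx/(1+x)$. The best duty cycle is $\lambda=\min\{1,(x/x_M)^{1/M}\}$. Hence $\Phi_M(x)$ equals $\kappa_Mx^{1/M}$ for $x\le x_M$ and $\frac12\log(1+x)$ for $x\ge x_M$.

\begin{theorem}\label{thm:ptp}
Let $d=1$. Suppose that $M\le3$, or that the matrix $(H_{m,ji})_{j,i}$ of every hop has rank one. If the network is $\eps$-dense, its capacity is
\[
C=\Phi_M(\rho\sigma^2)+O(\eps^\gamma),
\]
and bursty scalar AF achieves this rate to within $O(\eps^\gamma)$.
\end{theorem}

In particular, ordinary AF with no bursts is asymptotically optimal once $\rho\sigma^2\ge x_M$. For the symmetric two hop network, in the notation of \cite{ND}, we have $s_1=g$, $\tilde s_1=Nh$ and $\rho=N^2gh$. Theorem~\ref{thm:ptp} then closes the gap in their intermediate regime as $\max\{g,Nh\}\to0$ with $\rho$ fixed.

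Next, drop the power constraints and charge for the total energy of the source and the relays. Let $\mathcal E$ be the least energy per nat along sequences of codes with growing message sets and vanishing error probability. The block lengths are unrestricted.

\begin{theorem}\label{thm:energy}
Suppose that the gains are as in Theorem~\ref{thm:ptp} and that every relay layer has $N$ nodes. Then
\[
\frac1{\mathcal E}=N^{1-1/M}\Big(\frac{\kappa_M\,\sigma^{2/M}}M+O(N^{-\gamma/M})\Big).
\]
\end{theorem}

With unit gains, for instance, $\mathcal E$ is asymptotically about $4.97N^{-1/2}$ for two hops and $5.34N^{-2/3}$ for three. Theorems~\ref{thm:ptp} and~\ref{thm:energy} are proved in Appendix~\ref{app:ptp}.

\subsection{Reciprocity}

The numbers $\rho$ and $\sigma$ do not change when the network is reversed. The networks of Theorem~\ref{thm:ptp} therefore have the same capacity as their reciprocals, up to $O(\eps^\gamma)$. We will see that this conclusion does not need a closed form. It holds for all channel matrices, and for several users.

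\section{Multi-Hop Relay MAC and BC}

\subsection{Symbol Definitions and Notation}

\begin{center}
\begin{tabular}{|c|c|c|}\hline
Variable & Relay MAC & Dual relay BC\\\hline
Layer $0$ & $K$ separate sources & $K$ separate destinations\\\hline
Layer $M$ & Common destination & Common source\\\hline
$P_1$ & Total power of the sources & Total power of layer $1$\\\hline
$P_m$, $1<m<M$ & Total power of layer $m-1$ & Total power of layer $m$\\\hline
$P_M$ & Total power of layer $M-1$ & Power of the source\\\hline
Gain in hop $m$ & $H_{m,ji}$ & $H_{m,ji}^T$\\\hline
SNR scale in layer $m$ & $s_m$ & $\tilde s_m$\\\hline
\end{tabular}
\end{center}

\subsection{MAC and BC Models}

Partition the $d$ antennas of layer $0$ among $K$ users. In the MAC, user $k$ encodes its own message $W_k$ on its own antennas, and layer $M$ decodes $W=(W_1,\dots,W_K)$. The messages are independent and uniform. The dual BC is the reciprocal network, in which layer $M$ encodes $W$ and user $k$ decodes $W_k$ from its own antennas.

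We write $\cC^{\rm MAC}$ and $\cC^{\rm BC}$ for the capacity regions with unrestricted relays. We write $\cC^{\rm MAC}_{\rm lin}$ and $\cC^{\rm BC}_{\rm lin}$ for the regions achievable with linear relays. A linear relay applies one matrix to successive sub-blocks of a fixed length.

Split the columns of $A(D)$ by user as $[A^{[1]},\dots,A^{[K]}]$. A \emph{design} consists of a length $n$, relay matrices $D$ and input covariances $Q^{[1]},\dots,Q^{[K]}$ such that
\begin{equation}\label{eq:budget}
\sum_k\Tr Q^{[k]}\le n,\qquad\avg_j\|D_{m,j}\|_F^2\le n\quad(1\le m\le M-1).
\end{equation}
Its rate polytope consists of the vectors $R\ge0$ with
\begin{equation}\label{eq:poly}
\sum_{k\in S}R_k\le\frac1{2n}\log\det\Big(I+\rho\sum_{k\in S}A^{[k]}Q^{[k]}A^{[k]T}\Big)\qquad\text{for all }S\subseteq\{1,\dots,K\}.
\end{equation}
Let $\cL(\rho)$ be the closure of the union of these polytopes. Let $\cL_L(\rho)$ be defined in the same way, using only designs with $\|D_{m,j}\|\le L$.

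For rate regions we write $\mathcal A\subset\mathcal B+\Delta$ if $((R_k-\Delta)^+)_k\in\mathcal B$ for every $R\in\mathcal A$. Two regions are \emph{within $\Delta$} if this holds in both directions.

\section{Capacity and Relay Optimization for the Relay MAC}

\subsection{Linearization of Arbitrary Relays}

The next theorem is the main result of the paper. It applies to any transmitted vector $X=X(W)$, and so to both the MAC and the BC. The block length plays no role in it.

\begin{theorem}\label{thm:lin}
There is an integer $a=a(M)\ge1$ with the following property. Let $0<\eta\le\frac12$, and suppose that
\begin{equation}\label{eq:weak}
s_m\le\eta^a\quad\text{and}\quad\frac1{N_ms_m}\le\eta^a,\qquad1\le m\le M-1 .
\end{equation}
Consider any code with $\E|X|^2\le b$ and $\avg_j\E|U_{m,j}|^2\le b$ for all $m$. On an extension of the probability space there are a random variable $T$ and relay matrices $D=D(T)$ such that:
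\begin{enumerate}
\item $I(W;T)=O(\eta b)$;
\item $\E\|D_{m,j}\|_F^2\le\E|U_{m,j}|^2$ and $\|D_{m,j}\|\le\eta^{-a}$ for every relay;
\item the block received in layer $M$ equals $c(T)+\sqrt{1-\eta}\,Y^\circ$ for some function $c$, where
\[
Y^\circ=\sqrt{\rho_+}\,A(D)X+Z^\circ,\qquad\rho_+=\rho(1-\eta)^{-M},
\]
and $Z^\circ$ is standard Gaussian and independent of $(W,T)$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:lin}. Note that the last statement is an identity. The output of the nonlinear network is reconstructed exactly from the side information and the output of a linear network.

The idea is as follows. A weak relay sees its input under a large amount of Gaussian noise, so its \emph{average} response varies slowly with that input. A very noisy copy of $X$ costs the genie little information, yet on the scale of a relay's noise it is close to $X$. A first order expansion around this copy is therefore accurate, and its derivative is the matrix $D_{m,j}$. Anything that the relay can decode ends up in the constant term, which the genie knows.

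To continue to the next layer, we split the noise of each relay there into two parts and attach the approximation error to the smaller part. Once that part is known, the rest of the relay's input is exactly linear in $X$. Revealing it for all relays would cost too much, but a random sample suffices.

\subsection{The Capacity Region}

\begin{theorem}\label{theorem:placeholder}\label{thm:mac}
In every $\eps$-dense network, $\cC^{\rm MAC}$ and $\cC^{\rm MAC}_{\rm lin}$ are both within $O(\eps^\gamma)$ of $\cL(\rho)$.
\end{theorem}

Theorem~\ref{thm:mac} is proved in Appendix~\ref{app:mac}. The variable $T$ depends on all the messages, so the users are no longer independent given $T$. The proof shows that this weak dependence gives only a vanishing beamforming gain.

Thus decoding, compression and structured coding at the relays can improve on linear relaying only by a vanishing amount. Moreover, the limiting region does not depend on how a given product $P_1\cdots P_M$ is divided among the hops, as long as (\ref{eq:dense}) holds.

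\section{Duality of the Relay MAC and BC}

\begin{theorem}\label{thm:dual}
In every $\eps$-dense network, $\cC^{\rm BC}$ and $\cC^{\rm BC}_{\rm lin}$ are both within $O(\eps^\gamma)$ of $\cL(\rho)$. Consequently,
\[
\cC^{\rm MAC}\ \text{ and }\ \cC^{\rm BC}\ \text{ are within }O(\eps^\gamma)\text{ of each other.}
\]
\end{theorem}

The proof is given in Appendix~\ref{app:dual}. It also shows how to pass from one network to the other. A good design for the MAC becomes a good design for the BC when every relay transposes its matrix and the source uses dirty paper coding. Taking $K=1$ gives the reciprocity of point to point capacity for all dense networks.

\section{Conclusion}

We have shown that linear relaying is asymptotically optimal for dense layered MAC and BC networks. In such networks the duality of \cite{JG} is a property of the channel and does not depend on a restriction to AF.

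The scope of the result should be kept in mind. It is asymptotic, and the exponent $\gamma$ given by our proof decreases rapidly with $M$. We make no claim when (\ref{eq:dense}) fails, or when relays in the same layer can hear each other. The region $\cL(\rho)$ involves an optimization over the length $n$, which we have removed only in the cases of Theorem~\ref{thm:ptp}. The limit is nontrivial when the hops have coherent structure, as with rank one gains of order one. For three hops with independent random signs in the middle hop, $\sigma\to0$, and the result says only that capacity vanishes at these powers. Finally, our way of removing the dependence created by $T$ uses a common source or a common destination. Interference networks remain open.

\appendix
\section{Appendix}

\subsection{Proof of Theorem \ref{thm:lin}}\label{app:lin}

We use two elementary tools. First, if $Z\sim\mathcal N(0,vI)$ is independent of $(W,\xi,T)$, then
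\begin{equation}\label{eq:cost}
I(W;\xi+Z\mid T)\le\frac{\E|\xi|^2}{2v}.
\end{equation}
The second describes the average response of one relay.

\begin{lemma}\label{lem:hermite}
Let $0<\theta\le\frac12$ and $Z=Z_1+Z_2$, where $Z_1\sim\mathcal N(0,\theta vI)$ and $Z_2\sim\mathcal N(0,(1-\theta)vI)$ are independent. For a measurable vector function $\varphi$, define
\[
F(u)=\E\varphi(u+Z_2),\qquad G(u)=\frac{\E[\varphi(u+Z_2)Z_2^T]}{(1-\theta)v}
\]
wherever these expectations exist. Let $w$ satisfy $\mathsf e:=\E|\varphi(w+Z)|^2<\infty$. Put $\mu=\E\varphi(w+Z)$ and $J=\E[\varphi(w+Z)Z^T]/v$. Then
\[
v\|J\|_F^2\le\mathsf e,\qquad
\E|F(w+Z_1)-\mu-JZ_1|^2\le\theta^2\mathsf e,\qquad
v\,\E\|G(w+Z_1)-J\|_F^2\le2\theta\,\mathsf e .
\]
\end{lemma}

\begin{proof}
By scaling take $v=1$. Expand $\varphi(w+z)=\sum_\alpha c_\alpha h_\alpha(z)$ in orthonormal Hermite polynomials, so that $\sum_\alpha|c_\alpha|^2=\mathsf e$. The constant coefficient is $\mu$, and the coefficients of degree one are the columns of $J$. This gives the first bound.

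Write $Z_1=\sqrt\theta\,\xi$. Mehler's formula states that $\E[h_\alpha(Z)\mid\xi]=\theta^{|\alpha|/2}h_\alpha(\xi)$. The second quantity therefore equals $\sum_{|\alpha|\ge2}\theta^{|\alpha|}|c_\alpha|^2$. Gaussian integration by parts gives
\[
\frac{\E[h_\alpha(Z)Z_{2,i}\mid\xi]}{1-\theta}=\sqrt{\alpha_i}\,\theta^{(|\alpha|-1)/2}h_{\alpha-1_i}(\xi),
\]
where $1_i$ is the $i$th unit multi-index. The third quantity therefore equals $\sum_{|\alpha|\ge2}|\alpha|\theta^{|\alpha|-1}|c_\alpha|^2$. Finally, $k\theta^{k-1}\le2\theta$ for $k\ge2$.
\end{proof}

Note that $F$ and $G$ do not depend on $w$.

\paragraph{Parameters and induction hypothesis.}
Put $v=1-\eta$ and $t=1/\eta$, and define
\[
e_m=\eta^{2(M-m+1)},\qquad\Lambda_1=1,\qquad L_m=\frac{\Lambda_m^2}{\eta^2e_{m+1}},\qquad\Lambda_{m+1}=L_m\Lambda_m .
\]
The numbers $e_m$, $L_m$ and $\Lambda_m$ are powers of $\eta$ with exponents depending only on $M$. Since $\eta\le\frac12$, we can choose $a=a(M)$ so that
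\begin{equation}\label{eq:a}
\eta^a\le\frac{\eta^2e_{m+1}}{4\Lambda_m^4}\quad\text{and}\quad L_m\le\eta^{-a},\qquad1\le m\le M-1 .
\end{equation}

We prove the following claim by induction on $m$. There is a variable $T_m$, built from $W$, the noises of the layers before $m$ and auxiliary randomness, with $I(W;T_m)=O(\eta b)$. It determines vectors $c_{m,j}$ and matrices $D_{m',j}$ for $m'<m$. These matrices satisfy $\|D_{m',j}\|\le L_{m'}$ and $\E\|D_{m',j}\|_F^2\le\E|U_{m',j}|^2/v$. With $A_{m,j}$ as in (\ref{eq:A}),
\begin{equation}\label{eq:IH}
V_{m,j}=c_{m,j}+A_{m,j}X+r_{m,j},\qquad\E|r_{m,j}|^2=O(e_mb)\quad\text{for every }j .
\end{equation}
The bounds on the matrices imply $\|A_{m,j}\|\le\Lambda_m$. For $m=1$ the claim holds with $T_1$ constant and $c_{1,j}=r_{1,j}=0$.

Assume the claim for some $m<M$. We drop the index $m$ from $N,s,\Lambda,L,c_j,A_j,r_j,U_j,z_j$, and write $e=e_{m+1}$ and $H_{lj}=H_{m+1,lj}$. Let $\varphi_j$ be the function of relay $j$, so that $U_j=\varphi_j(y_{m,j})$. For random vectors, $\xi\approx\xi'$ means $\E|\xi-\xi'|^2=O(eb)$. Every estimate below is uniform in $l$.

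\paragraph{Step 1: Separating the error.}
Split $z_j=Z_j'+Z_j''$ into independent Gaussian parts of variances $v$ and $\eta$. Put
\[
Y_j''=\sqrt s\,r_j+Z_j'',\qquad w_j=\sqrt s\,c_j+Y_j''+\sqrt s\,A_jX .
\]
Then $U_j=\varphi_j(w_j+Z_j')$ exactly. Let $\cG$ be generated by $W$, $T_m$, the noises of the earlier layers and all the $Z_j''$. Given $\cG$, the $w_j$ are fixed and the $Z_j'$ are independent $\mathcal N(0,vI)$ vectors.

Apply Lemma~\ref{lem:hermite} conditionally on $\cG$, with $\theta=st\Lambda^2/v$. By (\ref{eq:weak}) and (\ref{eq:a}), $\theta\le\frac12$. Call the resulting objects $F_j,G_j,\mu_j,J_j$. The $U_j$ are conditionally independent with means $\mu_j$. By (\ref{eq:norm}),
\begin{equation}\label{eq:s1}
V_{m+1,l}\approx s^{-1/2}\avg_jH_{lj}\mu_j ,
\end{equation}
since the mean square error is at most $b/(Ns)\le eb$.

\paragraph{Step 2: Expansion around a noisy copy.}
Let $B,B'\sim\mathcal N(0,tI)$ be fresh independent vectors. Put $\hat X=X+B$ and $\hat X'=X+B'$. The matrix $\theta vI-stA_jA_j^T$ is positive semidefinite and is determined by $T_m$. Let $\E_\Xi$ denote averaging over a centered Gaussian vector $\Xi$ with this covariance, with everything else fixed. Define
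\[
\hat\mu_j=\E_\Xi F_j(w_j+\sqrt sA_jB+\Xi),\qquad
\hat J_j=\E_\Xi G_j(w_j+\sqrt sA_jB'+\Xi).
\]
We have $w_j+\sqrt sA_jB=\sqrt s\,c_j+Y_j''+\sqrt sA_j\hat X$. Hence $\hat\mu_j$ is a function of $(T_m,Y_j'',\hat X)$. Likewise $\hat J_j$ is a function of $(T_m,Y_j'',\hat X')$.

Given $\cG$, the vector $\sqrt sA_jB+\Xi$ has law $\mathcal N(0,\theta vI)$, and the same is true with $B'$. Lemma~\ref{lem:hermite} and Jensen's inequality give
\begin{align*}
\E|\hat\mu_j-\mu_j-\sqrt sJ_jA_jB|^2&\le\theta^2\,\E|U_j|^2,&\E|\hat\mu_j|^2&\le\E|U_j|^2,\\
\E\|\hat J_j-J_j\|_F^2&\le4\theta\,\E|U_j|^2,&\E\|\hat J_j\|_F^2&\le8\,\E|U_j|^2 .
\end{align*}
Put $\mathcal J_l=\avg_jH_{lj}J_jA_j$. Since $\theta^2/s\le4s\Lambda^4/\eta^2\le e$, relation (\ref{eq:s1}) yields
\begin{equation}\label{eq:s2}
V_{m+1,l}\approx s^{-1/2}\avg_jH_{lj}\hat\mu_j-\mathcal J_lB .
\end{equation}

\paragraph{Step 3: Sampling.}
Form a set $\cS$ by including each relay independently with probability $q=1/(eNs)\le1$. For any vectors or matrices $\xi_j$ independent of $\cS$, in the Euclidean norm,
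\begin{equation}\label{eq:sample}
\E\Big|\avg_j\xi_j-\frac1{qN}\sum_{j\in\cS}\xi_j\Big|^2\le es\,\avg_j\E|\xi_j|^2 .
\end{equation}
Let $T'=(T_m,\cS,(Y_j'')_{j\in\cS},\hat X')$. Taking $\xi_j=s^{-1/2}H_{lj}\hat\mu_j$ shows that the first term on the right of (\ref{eq:s2}) is $\approx$ a function of $(T',\hat X)$.

Taking $\xi_j=H_{lj}\hat J_jA_j$ gives an estimate of $\mathcal J_l$ from $T'$ whose mean square Frobenius error is $O(\Lambda^2(\theta+es)b)$. The conditional mean does at least as well. Since $A_j$ is determined by $T'$, the conditional mean is
\[
\mathcal J_l^\circ=\avg_jH_{lj}D_j^\circ A_j,\qquad D_j^\circ=\E[J_j\mid T'] .
\]
By Lemma~\ref{lem:hermite}, $\E\|D_j^\circ\|_F^2\le\E|U_j|^2/v$. The vector $B$ is independent of $(\cG,T')$, so
\[
\E|(\mathcal J_l-\mathcal J_l^\circ)B|^2=t\,\E\|\mathcal J_l-\mathcal J_l^\circ\|_F^2=O(s\Lambda^4b/\eta^2)=O(eb).
\]
Therefore
\begin{equation}\label{eq:s3}
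V_{m+1,l}\approx\big(\text{a function of }(T',\hat X)\big)-\mathcal J_l^\circ B .
\end{equation}

\paragraph{Step 4: Bounding the relay matrices.}
Obtain $D_{m,j}$ from $D_j^\circ$ by replacing each singular value above $L$ by $L$. This matrix satisfies both bounds in the claim. The difference $\Delta_j=D_j^\circ-D_{m,j}$ obeys $\|\Delta_j\|_F\le\|D_j^\circ\|_F$ and $\|\Delta_j\|_*\le\|D_j^\circ\|_F^2/L$. Put
\[
\Theta_l=\mathcal J_l^\circ-A_{m+1,l}=\avg_jH_{lj}\Delta_jA_j,\qquad
\Gamma=\avg_jA_j^T\Delta_j^T\Delta_jA_j .
\]
By convexity, $\Theta_l^T\Theta_l\preceq\Gamma$ for every $l$. Also $\E\Tr\Gamma\le2\Lambda^2b$ and $\E\|\Theta_l\|_*\le2\Lambda b/L$.

Let $u=\Lambda^2/\eta^2$ and $\Omega=\Gamma^{1/2}B+B''$, where $B''\sim\mathcal N(0,uI)$ is fresh. Given $T'$, the pair $(B,\Omega)$ is Gaussian. The estimate $\hat B=\E[B\mid T',\Omega]$ has conditional error covariance $\Sigma=(I/t+\Gamma/u)^{-1}$. Since $\sqrt x/(1/t+x/u)\le\sqrt{tu}/2$ for $x\ge0$, we have
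\[
\|\Sigma\Theta_l^T\|\le\|\Sigma\Gamma^{1/2}\|\le\sqrt{tu}/2 .
\]
It follows that
\[
\E|\Theta_l(B-\hat B)|^2=\E\Tr(\Theta_l\Sigma\Theta_l^T)\le\frac{\sqrt{tu}}2\,\E\|\Theta_l\|_*\le\frac{\Lambda^2b}{\eta^{3/2}L}\le eb .
\]
Hence
\[
-\mathcal J_l^\circ B\approx-\Theta_l\hat B-A_{m+1,l}B=-\Theta_l\hat B-A_{m+1,l}\hat X+A_{m+1,l}X .
\]
Together with (\ref{eq:s3}), this proves (\ref{eq:IH}) for layer $m+1$, with $T_{m+1}=(T',\hat X,\Omega)$.

\paragraph{Step 5: The information cost.}
The set $\cS$ is independent of $(W,T_m)$. Reveal $(Y_j'')_{j\in\cS}$, $\hat X'$, $\hat X$ and $\Omega$ in this order. At each stage the added noise is independent of the message, of the signal it is added to, and of all that has been revealed. By (\ref{eq:cost}),
\[
I(W;T_{m+1}\mid T_m)\le\frac{qs\sum_j\E|r_j|^2}{2\eta}+\frac b{2t}+\frac b{2t}+\frac{t\,\E\Tr\Gamma}{2u}
=O\Big(\frac{e_mb}{e\,\eta}\Big)+O(\eta b).
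\]
Since $e_m/e=\eta^2$, this is $O(\eta b)$. The induction is complete.

\paragraph{The last layer.}
Split the noise of layer $M$ as $Z'+Z''$, with variances $v$ and $\eta$. Put $Y''=\sqrt\rho\,r_M+Z''$ and $T=(T_M,Y'')$. By (\ref{eq:cost}), the added cost is $O(\rho e_Mb/\eta)=O(\eta b)$. The received block equals
\[
(\sqrt\rho\,c_M+Y'')+\sqrt\rho\,A_MX+Z',
\]
and $Z'$ is independent of $(W,T)$. Finally, multiply every $D_{m,j}$ by $\sqrt v$. This multiplies $A_M$ by $v^{(M-1)/2}$. All three statements of the theorem follow, with $Z^\circ=Z'/\sqrt v$.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:mac}}\label{app:mac}

We first record three properties of the regions $\cL_L$.

\emph{(P1) Averaging.} Let $(D,Q)$ be random, with $\|D_{m,j}\|\le L$, and let (\ref{eq:budget}) hold in expectation. If $R\ge0$ satisfies (\ref{eq:poly}) with the right sides averaged, then $R\in\cL_L(\rho)$. Indeed, the mean of an integrable finite dimensional random vector is a finite convex combination of its values. Apply this to the vector of all the powers and log determinants. Round the weights down to rationals, give the remaining weight to silence, and concatenate the blocks in time. As the rounding error vanishes, we obtain $R$ in the closure.

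\emph{(P2) Slack.} If $R\ge0$ violates each inequality of (\ref{eq:poly}), or of its averaged version, by at most $\Delta$, then $((R_k-\Delta)^+)_k$ satisfies them all. To see this, apply the inequality for the set $\{k\in S:R_k>\Delta\}$ and use that the right side is increasing in $S$.

\emph{(P3) Change of SNR.} For $\rho'\ge\rho$, (P2) gives $\cL_L(\rho')\subset\cL_L(\rho)+\frac d2\log(\rho'/\rho)$.

The next lemma controls the effect of weak dependence between the users.

\begin{lemma}\label{lem:wring}
Let $V_1,\dots,V_K\in\mathbb R^p$ have finite second moments, and suppose that $I(V_k;V_l\mid T)\le\tau p$ for all $k\ne l$, where $\tau>0$. Let $Z$ be standard Gaussian and independent of $(V_1,\dots,V_K,T)$. Then
\[
h\Big(\sum_kV_k+Z\,\Big|\,T\Big)-h(Z)\le\frac12\E\log\det\Big(I+\sum_k\Cov(V_k\mid T)\Big)+(1+K^2)\,\tau^{1/3}p .
\]
\end{lemma}

\begin{proof}
Put $\Sigma=I+\sum_k\Cov(V_k\mid T)$. Let $\tilde V_k=\Sigma^{-1/2}(V_k-\E[V_k\mid T])$ and $\tilde Z=\Sigma^{-1/2}Z$. Then $\sum_k\E|\tilde V_k|^2+\E|\tilde Z|^2=p$.

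Let $\beta=\tau^{1/3}$. For each $k$, consider the quantity
\[
I(\tilde V_k;G\mid T)+\beta\,\E\big|\tilde V_k-\E[\tilde V_k\mid G,T]\big|^2
\]
over all variables $G$ jointly distributed with $(\tilde V_k,T)$. Choose $G_k$ within $\tau p$ of the infimum and no worse than a constant $G$. Then $I(\tilde V_k;G_k\mid T)\le\beta\,\E|\tilde V_k|^2$. Generate each $G_k$ from $(\tilde V_k,T)$ with its own independent randomness, and put $\xi_k=\tilde V_k-\E[\tilde V_k\mid G_k,T]$.

For $l\ne k$, compare $G_k$ with $G=(G_k,\tilde V_l,G_l)$. The information term increases by at most
\[
I(\tilde V_k,G_k;\tilde V_l,G_l\mid T)=I(V_k;V_l\mid T)\le\tau p .
\]
The mean square error decreases by $\E|\E[\xi_k\mid G,T]|^2$. By near optimality, this decrease is at most $2\tau p/\beta$. Since $\xi_l$ is a function of $(G,T)$, Cauchy--Schwarz gives $\E\langle\xi_k,\xi_l\rangle\le p\sqrt{2\tau/\beta}$. Hence
\[
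\E\Big|\sum_k\xi_k+\tilde Z\Big|^2\le p\,(1+K^2\sqrt{2\tau/\beta}) .
\]
Conditioning on $G_1,\dots,G_K$ and using the Gaussian entropy bound, we get
\[
h\Big(\sum_k\tilde V_k+\tilde Z\,\Big|\,T\Big)\le\sum_kI(\tilde V_k;G_k\mid T)+h\Big(\sum_k\xi_k+\tilde Z\Big)
\le\beta p+\frac p2\log(2\pi\mathrm e)+K^2p\sqrt{\frac\tau{2\beta}} .
\]
Subtracting $h(\tilde Z\mid T)=\frac p2\log(2\pi\mathrm e)-\frac12\E\log\det\Sigma$ proves the lemma.
\end{proof}

\paragraph{Converse.}
Assume (\ref{eq:weak}), and let $L=\eta^{-a}$. Apply Theorem~\ref{thm:lin} with $b=n$ to each code of a reliable sequence with rates $R$. Let $X^{[k]}$ be the part of $X$ sent by user $k$, and put $V_k=\sqrt{\rho_+}A^{[k]}X^{[k]}$. This vector is a function of $(W_k,T)$. By the independence of the messages,
\[
I(V_k;V_l\mid T)\le I(W_k;W_l\mid T)\le I(W_k;T\mid W_l)\le I(W;T)=O(\eta n).
\]
The destination's block is a function of $(T,Y^\circ)$. By Fano's inequality,
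\[
n\sum_{k\in S}R_k-o(n)\le I(W_S;T,Y^\circ\mid W_{S^c})\le I(W;T)+h\Big(\sum_{k\in S}V_k+Z^\circ\,\Big|\,T\Big)-h(Z^\circ).
\]
Apply Lemma~\ref{lem:wring} to the users in $S$, with $p=dn$ and $\tau=O(\eta)$. We obtain the averaged version of (\ref{eq:poly}) at SNR $\rho_+$, with $Q^{[k]}=\Cov(X^{[k]}\mid T)$, up to a slack of $O(\eta^{1/3})+o(1)$. The budgets (\ref{eq:budget}) hold in expectation by Theorem~\ref{thm:lin}. Properties (P1)--(P3) give
\begin{equation}\label{eq:conv}
\cC^{\rm MAC}\subset\cL_L(\rho)+O(\eta^{1/3}).
\end{equation}

\paragraph{Achievability.}
Take a design with $\|D_{m,j}\|\le L$, where now $L\ge1$ is arbitrary. Let $\eta\le\frac12$, and suppose that
\begin{equation}\label{eq:delta}
\delta:=\max_{1\le m<M}\max\Big\{s_m,\frac1{N_ms_m}\Big\}\le\frac\eta{2M^2L^{2M}} .
\end{equation}
Let each relay send $U_{m,j}=\sqrt{1-\eta}\,D_{m,j}y_{m,j}$. Then
\[
V_{m,j}=(1-\eta)^{(m-1)/2}A_{m,j}X+\zeta_{m,j},
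\]
where $\zeta_{m,j}$ is centered Gaussian noise independent of $X$. Put $\nu_m=\max_j\|\Cov\zeta_{m,j}\|^{1/2}$. By (\ref{eq:norm}), $\nu_1=0$ and $\nu_{m+1}\le L(\nu_m+\sqrt\delta)$. Thus $\nu_m^2\le M^2L^{2M}\delta\le\eta/2$.

For any input with $\E|X|^2\le n$, the relay powers satisfy
\[
\avg_j\E|U_{m,j}|^2\le(1-\eta)\big[\delta L^{2M}n+(1+\delta\nu_m^2)\avg_j\|D_{m,j}\|_F^2\big]\le(1-\eta)(1+\eta)n\le n .
\]
The total noise in layer $M$ has covariance at most $(1+\rho\eta)I$. By adding noise, the destination can therefore simulate the channel
\begin{equation}\label{eq:sim}
\sqrt{\rho_-}\,A(D)X+Z,\qquad\rho_-=\frac{\rho(1-\eta)^{M-1}}{1+\rho\eta},
\end{equation}
with $Z$ standard Gaussian. Coding over many uses of this MIMO MAC achieves the polytope (\ref{eq:poly}) at SNR $\rho_-$. By (P3),
\begin{equation}\label{eq:ach}
\cL_L(\rho)\subset\cC^{\rm MAC}_{\rm lin}+O(\eta).
\end{equation}

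\paragraph{Removing the norm bound.}
We claim that, for $L=\eta^{-a}$,
\begin{equation}\label{eq:blow}
\cL(\rho)\subset\cL_L(\rho)+O(\eta^{1/3}).
\end{equation}
Fix a design and a point $R$ of its polytope. Form a larger network by replacing each relay with $k$ copies that have the same gains. Choose its powers so that $s_m=k^{-1/2}$ for $m<M$ and $s_M=\rho$. Giving each copy the matrix of the original relay leaves $A(D)$ unchanged.

The design has some finite norm bound, and $\delta\to0$ as $k\to\infty$. By (\ref{eq:ach}), the capacity region of the larger network comes arbitrarily close to $R$. For large $k$, (\ref{eq:conv}) also applies to the larger network. Its region $\cL_L(\rho)$ is the same as that of the original network. Indeed, replacing the matrices of the copies of a relay by their average preserves $A(D)$, the norm bound and (\ref{eq:budget}). This proves (\ref{eq:blow}).

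\paragraph{Choice of $\eta$.}
In an $\eps$-dense network, $1/(N_ms_m)=\tilde s_m/\rho$, so $\delta\le\eps\max\{1,1/\rho\}$. Take
\begin{equation}\label{eq:eta}
\eta=\eps^{1/(2aM+2)},\qquad L=\eta^{-a}.
\end{equation}
For small $\eps$, both (\ref{eq:weak}) and (\ref{eq:delta}) hold. The theorem follows from (\ref{eq:conv}), (\ref{eq:ach}), (\ref{eq:blow}) and the inclusions $\cC^{\rm MAC}_{\rm lin}\subset\cC^{\rm MAC}$ and $\cL_L\subset\cL$.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:dual}}\label{app:dual}

We use two known results about the one hop Gaussian BC with outputs $Y_k=G_k^TX+Z_k$, standard Gaussian noises and input constraint $\E|X|^2\le P$.

\emph{(B1)} \cite{VJG,WSS} Its capacity region is the set of $R\ge0$ for which there are covariances $Q_k$ with $\sum_k\Tr Q_k\le P$ and
\[
\sum_{k\in S}R_k\le\frac12\log\det\Big(I+\sum_{k\in S}G_kQ_kG_k^T\Big)\qquad\text{for all }S .
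\]

\emph{(B2)} \cite{Marton,EGK} Let $W_1,\dots,W_K$ be finite valued variables with any joint law, and let $X$ be a function of them with $\E|X|^2\le P$. Then the rates $[I(W_k;Y_k)-I(W_k;W_1,\dots,W_{k-1})]^+$ lie in the capacity region. This is Marton coding with successive encoding, with the users of zero rate omitted.

The reciprocal network is $\eps$-dense with the same $\rho$. If its relays use the matrices $D_{m,j}^T$, its transfer matrix is $A(D)^T$. Transposition preserves both norms that enter a design. Take $\eta$ and $L$ as in (\ref{eq:eta}).

\paragraph{Achievability.}
The calculation leading to (\ref{eq:sim}) applies to the reciprocal network. The noise at each user has covariance at most $(1+\rho\eta)I$. So user $k$ can simulate its own output of the BC with $G_k=\sqrt{\rho_-}A^{[k]}$. By (B1) and (P3), $\cL_L(\rho)\subset\cC^{\rm BC}_{\rm lin}+O(\eta)$.

\paragraph{Converse.}
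Apply Theorem~\ref{thm:lin} to the reciprocal network with $b=n$, and call the resulting relay matrices $D_{m,j}^T$. The block received by user $k$ is a function of $T$ and
\[
Y_k^\circ=\sqrt{\rho_+}A^{[k]T}X+Z_k^\circ .
\]
For each value $\omega$ of $T$, define
\[
R_k(\omega)=\big[I(W_k;Y_k^\circ\mid T=\omega)-I(W_k;W_1,\dots,W_{k-1}\mid T=\omega)\big]^+ .
\]
Fano's inequality gives $H(W_k\mid Y_k^\circ,T)=o(n)$. Therefore
\[
\E R_k(T)\ge H(W_k\mid W_1,\dots,W_{k-1},T)-o(n)\ge nR_k-I(W;T)-o(n).
\]

Given $T=\omega$, the vectors $Y_k^\circ$ are the outputs of one use of a Gaussian BC. Its matrices are $G_k=\sqrt{\rho_+}A^{[k]}(\omega)$ and its input power is $P(\omega)=\E[|X|^2\mid T=\omega]$. By (B2), the vector $R(\omega)$ lies in the region described in (B1), for almost every $\omega$.

Consider the vector that lists $R(T)$, $P(T)$ and the quantities $\avg_j\|D_{m,j}\|_F^2$. Write its mean as a finite convex combination of its values at such points $\omega$, and choose covariances for each of them by (B1). Property (P1) then gives $\E R(T)/n\in\cL_L(\rho_+)$. By (P3), $\cC^{\rm BC}\subset\cL_L(\rho)+O(\eta)$.

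Together with (\ref{eq:blow}) and Theorem~\ref{thm:mac}, this completes the proof.\hfill$\square$

\subsection{Proof of Theorems \ref{thm:ptp} and \ref{thm:energy}}\label{app:ptp}

We first show that for any $n$, $D$ and $Q$ there are numbers $y_1,\dots,y_n\ge0$ with
\begin{equation}\label{eq:horn}
\log\det(I+\rho AQA^T)\le\sum_i\log(1+\rho\sigma^2y_i^M),\qquad
\sum_iy_i\le\frac1M\Big(\Tr Q+\sum_m\avg_j\|D_{m,j}\|_F^2\Big),
\end{equation}
where $A=A(D)$. We may assume $\sigma>0$, since otherwise $A=0$.

Suppose that all hops have rank one, which is automatic for $M=2$. Then $A$ is a product of matrices $\avg_jw_{m,j}D_{m,j}$ with scalar weights $w_{m,j}$. Put $\sigma_m^2=\avg_jw_{m,j}^2$, so that $\sigma=\prod_m\sigma_m$. By Cauchy--Schwarz, $A=\sigma G_{M-1}\cdots G_1$ with $\|G_m\|_F^2\le\avg_j\|D_{m,j}\|_F^2$.

Suppose instead that $M=3$. Then $A=G_2(\mathcal K\otimes I_n)G_1$. Here $G_2$ is the block row of the matrices $D_{2,j}/\sqrt{N_2}$, and $G_1$ is the block column of the matrices $D_{1,i}/\sqrt{N_1}$. The matrix $\mathcal K$ has entries $H_{3,j}H_{2,ji}H_{1,i}/\sqrt{N_1N_2}$ and norm $\sigma$. Again $\|G_m\|_F^2\le\avg_j\|D_{m,j}\|_F^2$.

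In both cases put $G_0=Q^{1/2}$, and let $g_{m,i}$ be the $i$th largest singular value of $G_m$. The product of the $k$ largest singular values is submultiplicative, and $x\mapsto\log(1+\mathrm e^x)$ is increasing and convex. By weak majorization \cite[Sec.~3.3]{HJ},
\[
\log\det(I+\rho AQA^T)\le\sum_i\log\Big(1+\rho\sigma^2\prod_{m=0}^{M-1}g_{m,i}^2\Big).
\]
The arithmetic-geometric mean inequality gives (\ref{eq:horn}) with $y_i=\frac1M\sum_mg_{m,i}^2$.

\paragraph{Theorem \ref{thm:ptp}.}
The function $f(y)=\frac12\log(1+\rho\sigma^2y^M)$ is increasing, first convex and then concave, with $f(0)=0$. Its concave envelope is therefore $\max_{0<\lambda\le1}\lambda f(y/\lambda)$, which equals $\Phi_M(\rho\sigma^2)$ at $y=1$. By (\ref{eq:horn}) and Jensen's inequality, no design has rate above $\Phi_M(\rho\sigma^2)$. The upper bound now follows from Theorem~\ref{thm:mac}.

For the lower bound, take $\eta$ as in (\ref{eq:eta}). If $\sigma\le\eta^{1/4}$, then $\Phi_M(\rho\sigma^2)=O(\eta^{1/(2M)})$ and there is nothing to prove. Otherwise take scalar gains that attain $\sigma$. As a function of the gains in layer $m$, the transfer coefficient is $\avg_jw_jD_{m,j}$ with $|w_j|\le1$. Optimality thus forces $|D_{m,j}|=|w_j|/\sigma\le1/\sigma$.

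Use these gains divided by $\sqrt\lambda$, with source power $1/\lambda$, during the optimal fraction $\lambda$ of the time. Stay silent otherwise. This gives the rate $\Phi_M(\rho\sigma^2)$ in (\ref{eq:poly}), with gains of size $O(\sigma^{-2})=O(\eta^{-1/2})$, hence at most $\eta^{-a}$ for small $\eps$. By (P1) and the proof of (\ref{eq:ach}), bursty AF achieves this rate in the actual network up to $O(\eta)$.

\paragraph{Theorem \ref{thm:energy}.}
Set every $P_m$ equal to $P=N^{-1+1/M}$. Then $\rho=1$ and the network is $\eps$-dense with $\eps=N^{-1/M}$. Since $\sigma^2\le1<x_M$, Theorem~\ref{thm:ptp} gives the rate $\kappa_M\sigma^{2/M}-O(\eps^\gamma)$ at total power $MP$. This proves the lower bound on $1/\mathcal E$.

Conversely, take a code of any length with total energy $Pb$, and normalize it using these values of $P_m$. Then
\[
\E|X|^2+\sum_m\avg_j\E|U_{m,j}|^2=b .
\]
Apply Theorem~\ref{thm:lin} with $\eta$ as in (\ref{eq:eta}), and put $Q=\Cov(X\mid T)$. We have $\frac12\log(1+xy^M)\le\kappa_Mx^{1/M}y$ for $x,y\ge0$. By (\ref{eq:horn}) at SNR $\rho_+$,
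\[
I(W;y_M)\le I(W;T)+\frac12\E\log\det(I+\rho_+AQA^T)\le b\Big(\frac{\kappa_M\sigma^{2/M}}M+O(\eta)\Big).
\]
Fano's inequality and division by $Pb$ give the upper bound on $1/\mathcal E$.\hfill$\square$

\end{document}
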